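\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\EE{\mathbb{E}}
\def\cR{\mathcal{R}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\title{Real zeros and non-injectivity sets\\ of the circular Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Agranovsky and Quinto conjectured that the centers at which all spherical means of a compactly supported function vanish form a cone, up to a set of codimension two. We prove that the polynomial defining these centers has only real zeros on every line joining a point to a farthest point of the support, unless it vanishes on the whole line. It follows, in any dimension, that each irreducible component passes through the center of the smallest ball containing the support, and is either a hyperplane or singular there. In $\RR^3$ we show that the conical components have a common vertex, and we prove the conjecture when the support is convex or has a connected $C^2$ outer boundary. We also prove the Agranovsky--Quinto theorem on the hyperbolic plane. The general conjecture is not settled.
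\end{abstract}

\section{Introduction}

The circular Radon transform records the integrals of a function over all spheres centered on a set $S$. In thermoacoustic tomography $S$ is the set of detectors, and in approximation theory it is the set of admissible centers of radial functions. In both subjects one first needs to know for which $S$ the transform is injective on compactly supported functions.

In the plane the answer was found by Agranovsky and Quinto \cite{AQ}. In higher dimensions they conjectured that, apart from sets of codimension two, only cones can fail. Ambartsoumian and Kuchment \cite{AK} used the wave equation to compare $S$ with the \emph{nearest} points of the support. They showed that a non-injectivity surface is ruled if the support is regular enough, and left open whether it is then a cone. They also pointed out that the planar theorem had no proof on the hyperbolic plane.

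This paper works with the \emph{farthest} points of the support, and with the complex points of $S$ as well as the real ones. Theorem \ref{T:real} locates all complex intersections of $S$ with a line leading to a farthest point. From it we derive the following.
\begin{itemize}
\item In every dimension, a nonsingular irreducible algebraic hypersurface other than a hyperplane is an injectivity set. The conjecture also holds under an open condition on one tangent cone (Theorem \ref{T:center} and Corollary \ref{C:smooth}).
\item The planar theorem holds on the hyperbolic plane and, for supports in an open hemisphere, on the sphere (Theorem \ref{T:2D}).
\item In $\RR^3$ the conjecture holds for the whole class of supports for which \cite{AK} obtained ruled surfaces. Moreover, conical components always have a common vertex, which answers a question of Agranovsky \cite{A} (Theorem \ref{T:3D}).
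\end{itemize}

Section \ref{S:known} states the problem and reviews earlier work. Section \ref{S:main} contains the results and their proofs. The last section says what remains open.

\section{Formulation of the problem and known results}\label{S:known}

Throughout, $n\ge2$ and $f$ is a non-zero real continuous function with compact support $K$.

\begin{definition}
Put
$$
Rf(x,r)=\int_{|y-x|=r}f\,d\sigma,\qquad N_f=\{x:\ Rf(x,r)=0 \mbox{ for all } r>0\}.
$$
A set $S\subset\RR^n$ is an {\bf injectivity set} if it is contained in no $N_f$.
\end{definition}

The following algebraic description goes back to Lin and Pinkus \cite{LP}; see also \cite{AQ}. By the Weierstrass theorem, $N_f$ is the set of common real zeros of the polynomials
$$
Q_k(x)=\int|x-y|^{2k}f(y)\,dy,\qquad k\ge0,
$$
which are not all zero. Since $\Delta Q_k=2k(2k+n-2)Q_{k-1}$, the first non-zero one, denoted $H$, is harmonic. Let $P_f$ be the greatest common divisor of the $Q_k$, and write $Z(P)$ for the real zero set of $P$. Then $N_f$ is the union of $Z(P_f)$ and an algebraic set of codimension at least two. We call any non-constant real divisor of $P_f$ a {\bf nodal polynomial} of $f$.

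Let $P_a$ be the lowest non-zero homogeneous term of $\xi\mapsto P(a+\xi)$. If $P$ is nodal, then $P_a$ divides the harmonic form $H_a$. A non-zero harmonic form has no non-constant factor $A\ge0$ (Brelot--Choquet): if $H_a=AB$, then $AB^2=H_aB$ integrates to zero over the unit sphere. Hence
\begin{equation}\label{E:sign}
\begin{array}{c}
P_a \mbox{ has no repeated factor, and}\\
P \mbox{ takes both signs near each of its real zeros.}
\end{array}
\end{equation}
The same argument for the top-degree terms shows that $P$ takes both signs on $\RR^n$. In particular, a nodal polynomial that is irreducible over $\RR$ is irreducible over $\CC$.

A {\bf Coxeter system} is a union of $N$ lines through one point, with equal angles $\pi/N$ between neighbors.

\begin{theorem}\label{T:AQ}\cite{AQ}
For $n=2$, the set $N_f$ is contained in the union of a Coxeter system and a finite set.
\end{theorem}

\begin{conjecture}\label{C:conj}\cite{AQ}
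For every $n$, the set $N_f$ is contained in $(a+Z(h))\cup F$, where $a\in\RR^n$, $h\neq0$ is a homogeneous harmonic polynomial, and $F$ is an algebraic set of codimension at least two.
\end{conjecture}

If $P_f$ is homogeneous about a point $a$, that is, $P_f(a+\xi)$ is homogeneous in $\xi$, then the conjecture holds for $f$ with $h=H_a$. So the task is to prove homogeneity.

The conjecture is known for distributions with finite support \cite{AQ2}, and the non-injective cones were identified in \cite{AVZ}. For more general supports, \cite{AK} introduced the following hypothesis. Let $O$ be the unbounded component of $\RR^n\setminus K$.

\medskip\noindent
{\bf Condition A.} There is $r_0>0$ such that every $x\in O$ with $\dist(x,K)<r_0$ has a unique nearest point in $K$.
\medskip

It holds, for instance, if $K$ is convex or $\partial O$ is a $C^2$ hypersurface. According to \cite{AK}, if $\partial O$ is connected and Condition A holds, then the hypersurface part of $N_f$ is ruled.

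The strongest results I know of in $\RR^3$ are due to Agranovsky \cite{A}. He proved that a real-analytically ruled surface in $N_f$ without parallel rulings is a finite union of harmonic cones. When $\partial O$ is real-analytic and strictly convex, he showed that the two-dimensional part of $N_f$ consists of at most three such cones. In both cases he conjectured that the vertices coincide.

\section{Injectivity results from the location of zeros}\label{S:main}

We begin with notation that also covers the curved spaces. The space $M$ is either $\RR^n$ or the quadric $\langle x,x\rangle=\kappa$ in $\RR^{n+1}$, where
$$
\langle x,y\rangle=\kappa x_0y_0+x_1y_1+\dots+x_ny_n,\qquad \kappa=\pm1 .
$$
For $\kappa=-1$ we keep the sheet $x_0>0$ and obtain $\HH^n$. For $\kappa=1$ we obtain $S^n$, and we assume that $K$ lies in an open hemisphere.

In the curved cases $N_f$ is defined with geodesic spheres. It is the set of common zeros in $M$ of the forms $Q_k(x)=\int_M\langle x,y\rangle^kf(y)\,dy$. We define $H$, $P_f$ and nodal polynomials as before, take $Z(P)$ inside $M$, and define $P_a$ using $\xi\in T_aM$. The operator $\kappa\partial_0^2+\partial_1^2+\dots+\partial_n^2$ maps $Q_k$ to a multiple of $Q_{k-2}$, so it annihilates $H$. Taking lowest terms, we see that $H_a$ is harmonic on $T_aM$, so (\ref{E:sign}) still holds.

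Let $\rho(x)=\max_{y\in K}\dist(x,y)$, and let $c$ minimize $\rho$. Thus {\bf $c$ is the center of the smallest ball containing $K$}. On the sphere we use only points with $\rho(x)<\pi/2$.

To each point $y\in K$ farthest from $x$ we attach the vector $\xi\in T_xM$ for which $x-\xi$ equals $y$ (in $\RR^n$) or is a positive multiple of $y$ (in the curved cases). Let $\Xi(x)$ be the set of these vectors. They all have the same length, and $\xi/|\xi|$ is the gradient of $\dist(\cdot,y)$ at $x$. Limits of vectors in $\Xi(x_k)$, as $x_k\to x$, belong to $\Xi(x)$. We shall use two elementary facts.
\begin{itemize}
\item[(F1)] The convex hull of $\Xi(c)$ contains $0$. In $\RR^n$ no other point has this property, since $\rho^2$ is strictly convex.
\item[(F2)] If $x_k\to c$ from the direction $z$, and $\xi_k\in\Xi(x_k)$ tend to $\xi$, then $\xi$ maximizes $z\cdot\xi$ over $\Xi(c)$.
\end{itemize}
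For (F2), let $y_k$ be farthest from $x_k$ and $y$ farthest from $c$. Divide the inequality $\dist(x_k,y_k)-\dist(c,y_k)\ge\dist(x_k,y)-\dist(c,y)$ by $\dist(x_k,c)$ and pass to the limit.

Finally, let
$$
\cR_d=\Big\{C\prod_{j=1}^d(t-t_j):\ C\in\RR,\ t_j\in[0,1]\Big\},\qquad L(g)=-\frac{g'(0)}{g(0)} .
$$
The set $\cR_d$ is closed, and $L(gh)=L(g)+L(h)$. If $g\in\cR_d$ and $g(0)\ne0$, then $L(g)=\sum1/t_j\ge d$.

\begin{theorem}\label{T:real}
Let $P$ be a nodal polynomial of degree $d$. For every $x\in M$ and $\xi\in\Xi(x)$, the polynomial $t\mapsto P(x-t\xi)$ belongs to $\cR_d$.

If $M=\RR^n$ and $y\in K$ is nearest to $x\notin K$, then $P(x+t(y-x))$ either vanishes identically or has only real zeros, none of them in $(0,1)$.
\end{theorem}

The proof rests on a statement about Laplace transforms.

\begin{lemma}\label{L:laplace}
Let $\mu$ be a compactly supported measure on $\RR^N$ with $0\in\supp\mu$. Let $q(y)=y\cdot Jy$, where $J$ is diagonal with entries $\pm1$, and suppose that $q(y)\ge a|y|^2$ on $\supp\mu$ for some $a\in(0,1]$. Suppose that
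$$
F(z,s)=\int e^{z\cdot y-sq(y)/2}\,d\mu(y)
$$
vanishes at all complex zeros of a homogeneous polynomial $\Pi(z,s)$. Let $(z_0,s_0)$ be real, with $\varphi(y)=z_0\cdot y-s_0q(y)/2\le0$ on $\supp\mu$. Then $\tau\mapsto\Pi(z_0,s_0+\tau)$ either vanishes identically or has no zeros outside $(-\infty,0]$.
\end{lemma}

\noindent{\bf Proof.}
Suppose it is not identically zero and has a zero $\tau_1\notin(-\infty,0]$. Put $\beta_1=\tau_1^{1/2}$ and $\alpha=1/\beta_1$, both with positive real part. For $\lambda>0$, $w\in\CC^N$ and $\Re\beta>0$ let
$$
G(w,\beta)=\int e^{\lambda(\alpha\varphi(y)+w\cdot y-\beta q(y)/2)}\,d\mu(y).
$$
Then $G$ vanishes at the zeros of $p(w,\beta)=\Pi(\alpha z_0+w,\alpha s_0+\beta)$. The polynomial $p(0,\cdot)$ is non-zero and vanishes at $\beta_1$. Completing the square gives
\begin{equation}\label{E:upper}
|G(w,\beta)|\le\|\mu\|\,e^{\lambda|w|^2/(2a\Re\beta)} .
\end{equation}

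Let $X$ have independent standard Gaussian coordinates, multiplied by $i$ where $J$ has the entry $-1$. Then $\EE e^{X\cdot v}=e^{q(v)/2}$ for $v\in\CC^N$, and $\EE e^{b|X|^2}\le2^{N/2}$ for $b\le1/4$. Applying the first formula with $v=\lambda\epsilon(y-\eta)$, where $\eta\in\CC^N$ and $\epsilon^2=-\theta/\lambda$, we get
\begin{equation}\label{E:gauss}
e^{-\lambda\theta q(\eta)/2}G(w+\theta J\eta,\beta+\theta)
=\EE\big[e^{-\lambda\epsilon\,\eta\cdot X}G(w+\epsilon X,\beta)\big].
\end{equation}

\emph{Step 1. Along some sequence $\lambda\to\infty$ there are $w_\lambda\to0$ such that $|G(w_\lambda,\alpha)|\ge e^{-o(\lambda)}$.}

Let $\psi=\varphi-q/2$, and for $v\in\RR^N$ let $m_v$ be the image of $e^{v\cdot y}\mu$ under $\psi$. Then $G(v/\lambda,\alpha)=\int e^{\lambda\alpha t}dm_v(t)$. Given $\delta>0$, the support of some $m_v$ meets $(-\delta,\infty)$. Otherwise $\chi(\psi)\mu$ would have zero Laplace transform for all $\chi\in C_c(-\delta,\infty)$, and $\mu$ would vanish near $0$. By P\'olya's theorem on the indicator diagram \cite[Ch.~5]{B}, for this $v$
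$$
\limsup_{\lambda\to\infty}\lambda^{-1}\log|G(v/\lambda,\alpha)|
=\Re\alpha\cdot\max\supp m_v\ge-\delta\Re\alpha .
$$
A diagonal choice proves the claim. From now on $\lambda$ runs through this sequence.

\emph{Step 2. Let $A=1/(a\Re\beta_1)$. Then}
$$
M_\lambda:=\sup_{w}|G(w,\beta_1)|\,e^{-A\lambda|w|^2}\ge e^{-o(\lambda)} .
$$
Indeed, (\ref{E:gauss}) with $\eta=0$ gives, for $|\theta|\le1/(8A)$,
$$
|G(w_\lambda,\beta_1+\theta)|\le M_\lambda e^{2A\lambda|w_\lambda|^2}\,\EE e^{2A|\theta||X|^2}\le M_\lambda e^{o(\lambda)} .
$$
By (\ref{E:upper}), $|G(w_\lambda,\cdot)|\le e^{o(\lambda)}$ locally uniformly in the right half-plane. The two-constants theorem gives $|G(w_\lambda,\alpha)|\le M_\lambda^{\omega}e^{o(\lambda)}$ with a fixed $\omega>0$. Now use Step 1.

\emph{Step 3.} By (\ref{E:upper}) the supremum is attained at a point $w^*$ satisfying $M_\lambda\le\|\mu\|e^{-A\lambda|w^*|^2/2}$. Hence $w^*\to0$. With $\eta=2A\overline{w^*}$, maximality says that
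$$
|e^{-\lambda\eta\cdot v}G(w^*+v,\beta_1)|\le|G(w^*,\beta_1)|\,e^{A\lambda|v|^2},\qquad v\in\CC^N .
$$
Consider
$$
\Psi(\theta)=e^{-\lambda\theta q(\eta)/2}\,\frac{G(w^*+\theta J\eta,\beta_1+\theta)}{G(w^*,\beta_1)} .
$$
We have $\Psi(0)=1$, and by (\ref{E:gauss}) $|\Psi(\theta)|\le2^{N/2}$ for $|\theta|\le1/(4A)$. By the Schwarz lemma, $\Psi$ has no zeros in a disc about $0$ that does not depend on $\lambda$. But $p(w^*+\theta J\eta,\beta_1+\theta)$ converges to $p(0,\beta_1+\theta)$. By Hurwitz's theorem it has zeros $\theta\to0$, and these are zeros of $\Psi$. This is a contradiction. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{T:real}.}
Let $M=\RR^n$ and move the origin to the farthest or nearest point $y$. Take $\mu=f\,dy$, $q=|\cdot|^2$ and $\Pi(z,s)=s^dP(z/s)$. If $x'\in\CC^n$ and $P(x')=0$, then all $Q_k(x')$ vanish, and summing the exponential series gives $F(sx',s)=0$. The zeros of $\Pi$ with $s\neq0$ are dense among all its zeros, so $F$ vanishes wherever $\Pi$ does.

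For a nearest point the lemma applies with $(z_0,s_0)=(x,1)$, and the substitution $t=\tau/(1+\tau)$ gives the assertion. For a farthest point it applies with $(z_0,s_0)=(-x,-1)$. Put $B(u,v)=\Pi(u(x,1)+v(y,1))$. Then $B(-1,\tau)$ is zero or has only real non-positive zeros.

In the curved cases let $\mu$ be $f\,dy$ translated by $-y$ in $\RR^{n+1}$, and let $q(w)=\langle w,w\rangle$. On $\supp\mu$ we have $q(w)=-2\langle y,w\rangle\ge a|w|^2$ for some $a\in(0,1]$. Hence $F(z,s)=\int e^{\langle Jz+sy,w\rangle}d\mu(w)$, which vanishes wherever $\Pi(z,s)=P(Jz+sy)$ does. The point $y$ minimizes $\langle x,\cdot\rangle$ on $K$, so the lemma applies with $(z_0,s_0)=(-Jx,0)$. We reach the same conclusion for $B(u,v)=P(ux+vy)$.

In all cases, $B$ is therefore a constant times $d$ non-zero factors $a_ju-b_jv$ with $a_j,b_j\ge0$. To obtain $P(x-t\xi)$, set $u=1-t$ and let $v$ be the appropriate positive multiple of $t$. $\Box$

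\begin{corollary}\label{C:center}
Every nodal polynomial vanishes at $c$.
\end{corollary}

\noindent{\bf Proof.}
Otherwise $\xi\cdot\nabla P(c)/P(c)=L(P(c-t\xi))\ge d$ for all $\xi\in\Xi(c)$, contrary to (F1). $\Box$

\medskip
Part (a) of the next corollary is due to \cite{AK}. Part (b) is a form of the mirror point property, which was obtained in \cite{AQ} by microlocal analysis.

\begin{corollary}\label{C:pairs}
Let $P$ be nodal.

(a) If $M=\RR^n$ and $x\in Z(P)\setminus K$ has a unique nearest point in $K$, then the line through these two points lies in $Z(P)$.

(b) At almost every nonsingular point $x$ of $Z(P)$, with unit normal $\nu$, one has $\Xi(x)=\{\tau+\sigma\nu,\tau-\sigma\nu\}$, where $\tau$ is tangent to $Z(P)$ and $\sigma\ge0$. If $\sigma=0$, then $P(x-t\tau)\equiv0$.
\end{corollary}

\noindent{\bf Proof.}
(a) If $P(x')\ne0$, then by Theorem \ref{T:real} $P$ keeps its sign on the open segment from $x'$ to a nearest point. By (\ref{E:sign}) we can let $x'\to x$ with either sign of $P(x')$. So $P$ vanishes on the limiting segment.

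(b) The Lipschitz function $\rho|_{Z(P)}$ is differentiable almost everywhere. At such a point all vectors of $\Xi(x)$ have the same tangential part $\tau$, so $\Xi(x)\subset\{\tau\pm\sigma\nu\}$. Suppose that $\Xi(x)$ has just one element $\xi$. For $\xi'\in\Xi(x')$ and $t<0$, the sign of $P(x'-t\xi')$ is that of $P(x')$. As in (a), we get $P(x-t\xi)\equiv0$, and hence $\sigma=0$. $\Box$

\medskip
The two vectors in (b) will be used through the following identity, in which subscripts denote directional derivatives at $x$. If $p(x)=p_\tau=0$, $p_\nu\ne0$ and $\sigma>0$, then Taylor's formula gives
\begin{equation}\label{E:pair}
L\Big(\frac{p(x-t(\tau\pm\sigma\nu))}{t}\Big)
=\frac{p_{\tau\nu}}{p_\nu}\pm\frac{p_{\tau\tau}+\sigma^2p_{\nu\nu}}{2\sigma p_\nu}.
\end{equation}

We now turn to the shape of $Z(P)$. Call a two-dimensional subspace {\bf hyperbolic} for a form if the restriction of the form to it is zero or a product of real linear factors.

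\begin{theorem}\label{T:center}
Let $M=\RR^n$, and let $P$ be a nodal polynomial of degree $d$.

(a) If $\nabla P(c)\ne0$, then $d=1$.

(b) If some non-zero vector lies in no hyperbolic plane of $P_c$, then $P$ is homogeneous about $c$.
\end{theorem}

\noindent{\bf Proof of (a).}
We claim that, in the notation of Corollary \ref{C:pairs},
\begin{equation}\label{E:key}
P_{\tau\nu}/P_\nu\ge d-1
\end{equation}
at almost every point of $Z(P)$ near $c$. Granting this, let $v$ be the tangent vector at $c$ such that $v\cdot\tau=P_{\tau\nu}/P_\nu$ for all tangent $\tau$. Approach $c$ through points where (\ref{E:key}) holds, from the direction $-v$ (from any direction if $v=0$). We obtain $\xi\in\Xi(c)$ with $v\cdot\xi\ge d-1$. But $v\cdot\xi\le0$ by (F1) and (F2), so $d=1$.

Where $\sigma>0$, both polynomials $P(x-t(\tau\pm\sigma\nu))/t$ belong to $\cR_{d-1}$. Averaging the two versions of (\ref{E:pair}) gives (\ref{E:key}).

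Let $E$ be the set where $\sigma=0$. In local coordinates on $Z(P)$, the function $\rho^2/2$ is a supremum of functions with uniformly bounded second derivatives. By Alexandrov's theorem \cite[Ch.~13]{RW}, its gradient $\tau$ is differentiable almost everywhere, and its Hessian is symmetric. Fix a density point $x$ of $E$ where this holds. Write the derivative of $\tau$ in a tangent direction $u$ as $Bu+(b\cdot u)\nu$, with $B$ symmetric on $\nu^\perp$. Farthest points $y,y'$ from $x,x'$ satisfy $(y'-y)\cdot(x'-x)\le0$, so $B\ge I$.

Write
$$
{\bf p}(t)=\nabla P(x-t\tau)=g(t)\nu+{\bf p}_T(t),\qquad {\bf p}_T(t)\cdot\nu=0 .
$$
Differentiating the identity $P(x'-t\tau(x'))=0$ along $E$ gives
$$
(I-tB)\,{\bf p}_T(t)=t\,g(t)\,b .
$$
The matrix $t(I-tB)^{-1}$ is regular outside $[0,1]$ and bounded at infinity. Hence $\deg g=\deg{\bf p}$, and every zero of $g$ outside $[0,1]$ is a zero of ${\bf p}$.

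To locate the zeros of ${\bf p}$, fix a small $\delta>0$ such that $e={\bf p}(-\delta)\ne0$. Let $y=x-\tau$ and $x'=x+\delta\tau+\epsilon e$, and let $y+D$ be a farthest point from $x'$. The two maximality conditions read
$$
|D|^2\le2D\cdot\tau,\qquad |D|^2\ge2D\cdot((1+\delta)\tau+\epsilon e).
$$
Together they give $|D|\le2\epsilon|e|/\delta$. So $D/\epsilon\to e'$ along a sequence $\epsilon\to0$, and then
$$
\epsilon^{-1}P\big(x'+s(y+D-x')\big)\ \longrightarrow\ {\bf p}\big(-\delta+s(1+\delta)\big)\cdot\big((1-s)e+se'\big).
$$
By Theorem \ref{T:real} the limit lies in $\cR_d$ as a polynomial in $s$. Its value at $s=0$ is $|e|^2\ne0$. Therefore $\deg{\bf p}=d-1$, and all complex zeros of ${\bf p}$ lie in $[-\delta,1]$. Letting $\delta\to0$, we get $g\in\cR_{d-1}$. Since $L(g)=P_{\tau\nu}/P_\nu$, this proves (\ref{E:key}).

\medskip\noindent{\bf Proof of (b).}
The hyperbolic planes form a compact set. So the set $U$ of vectors lying in none of them is a non-empty open cone, and $U=-U$.

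Let $z\in U$ and $m=\deg P_c$. Choose $\xi_\epsilon\in\Xi(c+\epsilon z)$ converging to some $\xi$ along a sequence $\epsilon\downarrow0$. The polynomials $\epsilon^{-m}P(c+\epsilon z-\epsilon t\xi_\epsilon)$ converge to $P_c(z-t\xi)$. By Theorem \ref{T:real}, this limit is zero or has only real zeros. Since $z\in U$, the vectors $z$ and $\xi$ must be parallel, and $z\cdot\xi\ge0$ by (F1) and (F2).

Thus $\Xi(c)$ contains every $\xi\in U$ of length $\rho(c)$, together with $-\xi$. For such $\xi$, both $P(c-t\xi)$ and $P(c+t\xi)$ lie in $\cR_d$, so $P(c+t\xi)=Ct^d$. The lower homogeneous terms of $P(c+\cdot)$ therefore vanish on $U$, and hence identically. $\Box$

\begin{corollary}\label{C:smooth}
Let $P$ be an irreducible real polynomial of degree at least two whose gradient does not vanish on $Z(P)$. Then every non-empty relatively open subset of $Z(P)$ is an injectivity set.
\end{corollary}

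\noindent{\bf Proof.}
Such a subset is Zariski dense in the hypersurface. If it lies in $N_f$, then $P$ is nodal, contrary to Corollary \ref{C:center} and Theorem \ref{T:center}(a). $\Box$

\medskip
In two dimensions we can also handle every singularity that may occur at $c$. For $M=\RR^2$ this gives a new proof of Theorem \ref{T:AQ}.

\begin{theorem}\label{T:2D}
Let $M$ be $\RR^2$, $\HH^2$ or $S^2$, with $K$ in an open hemisphere in the last case. Then every irreducible nodal polynomial is linear. The set $N_f$ lies in the union of a Coxeter system of geodesics through $c$ and a finite set.
\end{theorem}

\noindent{\bf Proof.}
Suppose that $P$ is irreducible and nodal, of degree $d\ge2$. Then $Z(P)$ contains no geodesic. The form $P_c$ has degree $m\ge1$ and divides a harmonic binary form, so it is a product of distinct real linear forms. Irreducibility gives $m<d$. Near $c$, the polynomial $P$ factors into $m$ analytic functions, which define smooth arcs with distinct tangents.

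Let $P'$ be the term of degree $m+1$ in $P(c+\xi)$, $\xi\in T_cM$. Then $\gamma=P'/P_c$ is an odd rational function with at most simple poles.

\emph{Step 1. The function $\gamma$ is finite and positive on $\Xi(c)$.}

If $\xi\in\Xi(c)$ and $P_c(\xi)\ne0$, then $\gamma(\xi)=L(P(c-t\xi)/t^m)\ge d-m$.

Now let $\xi\in\Xi(c)$ be tangent to one of the arcs. Write $P=pV$, where $p$ defines this arc, and put $g(t)=V(c-t\xi)/t^{m-1}$, so that $g(0)\ne0$. Approach $c$ along the arc from the direction $\xi$, through points $x_k$ where Corollary \ref{C:pairs}(b) holds. There $\sigma>0$, and by (F2) the vectors $\xi_k^\pm=\tau\pm\sigma\nu$ tend to $\xi$.

The function $V(x_k-t\xi_k^\pm)$ is the product of a monic polynomial of degree $m-1$, whose zeros tend to $0$, and a function $g_k^\pm$ converging to $g$ near $t=0$. Dividing $P(x_k-t\xi^\pm_k)$ by $t$ and by this polynomial leaves an element of $\cR_{d-m}$. By (\ref{E:pair}), at $x_k$ we have
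$$
\frac{p_{\tau\nu}}{p_\nu}\pm\frac{p_{\tau\tau}+\sigma^2p_{\nu\nu}}{2\sigma p_\nu}+L(g_k^\pm)\ge d-m .
$$
Both signs occur, so the middle term is bounded. Since $\sigma\to0$, this forces $p_{\xi\xi}(c)=0$. Adding the two inequalities gives $p_{\xi\nu}/p_\nu+L(g)\ge d-m$ at $c$. By (\ref{E:pair}) applied at $c$, this last expression is the limit of $\gamma(\xi+\sigma\nu)$ as $\sigma\to0$.

\emph{Step 2. Counting zeros.}

We work on the circle in $T_cM$ that contains $\Xi(c)$. Let $z$ be one of the $2m$ zeros of $P_c$ on it, and approach $c$ along the corresponding half-arc. By Corollary \ref{C:pairs}(b) and (F2), the points of $\Xi(c)$ closest to $z$ lie symmetrically, at angles $\pm\theta(z)$ from $z$. By (F1), $0\le\theta(z)\le\pi/2$.

Let $I(z)$ be the open arc between these points that contains $z$, or $\{z\}$ if $\theta(z)=0$. The sets $I(z)$ are pairwise disjoint, because each non-degenerate one is the component of the complement of $\Xi(c)$ with midpoint $z$.

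Since $\gamma$ is odd and positive on $\Xi(c)$, we have $\theta(z)\ne\theta(-z)$, say $\theta(z)<\theta(-z)$. We find four zeros of $P'$ in $I(z)\cup I(-z)$.
\begin{itemize}
\item One lies in $I(z)$. If $\gamma$ has no pole at $z$, then $P'(z)=0$. If it has one, then $\theta(z)>0$ and $\gamma$ changes sign at $z$, although it is positive at both ends of $I(z)$.
\item The antipode of that zero lies in $-I(z)\subset I(-z)$.
\item Two more lie in $I(-z)\setminus(-I(z))$, one on each side, because $\gamma$ is negative at the ends of $-I(z)$ and positive at the ends of $I(-z)$.
\end{itemize}
The non-zero form $P'$ has at most $2(m+1)$ zeros on the circle. Hence $4m\le2(m+1)$, that is, $m=1$.

For $m=1$ we can write $\gamma(\xi)=v\cdot\xi+b(z\cdot\xi)^2/(\nu\cdot\xi)$, where $b=0$ if $\theta(z)$ or $\theta(-z)$ is zero. Averaging over the ends of $I(z)$ gives $(v\cdot z)\cos\theta(z)>0$, so $v\cdot z>0$. The same argument for $-z$ gives $v\cdot z<0$, a contradiction.

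So $P_f$ is a product of linear factors, all vanishing at $c$. Its lowest term at $c$ divides $H_c$, and the zero set of a non-constant harmonic binary form is a Coxeter system. $\Box$

\medskip
The spherical case of this theorem is what identifies the vertices in $\RR^3$.

\begin{theorem}\label{T:3D}
Let $M=\RR^3$.

(a) If an irreducible nodal polynomial is homogeneous about some point, then it is homogeneous about $c$.

(b) If $\partial O$ is connected and Condition A holds, then $P_f$ is homogeneous about $c$. In particular, Conjecture \ref{C:conj} holds for $f$.
\end{theorem}

Part (a) shows that the cones in the theorems of \cite{A} have the common vertex $c$. So Conjecture \ref{C:conj} holds for the reducible ruled surfaces considered there as well.

\medskip\noindent{\bf Proof of (a).}
Linear factors are covered by Corollary \ref{C:center}. Suppose that $d\ge2$ and that $P$ is homogeneous about $0\ne c$. By (F1), the points of $K$ farthest from $0$ lie in an open half-space bounded by a plane through $0$. So there is $r$ close to $\rho(0)$ such that the restriction of $f$ to $|y|=r$ is non-zero and supported in an open hemisphere.

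If $z\in\CC^3$ and $P(z)=0$, then $\int e^{z\cdot y-s|y|^2/2}f\,dy=0$ for all $s$, as in the proof of Theorem \ref{T:real}. Uniqueness for the Laplace transform in $s$ gives $\int_{|y|=r}e^{z\cdot y}f\,d\sigma=0$. Hence $P$ divides all the forms $\int_{|y|=r}(z\cdot y)^kf\,d\sigma$. By Theorem \ref{T:2D} for $S^2$, it is linear, a contradiction.

\medskip\noindent{\bf Proof of (b).}
Let $P$ be an irreducible factor of $P_f$. If $d\le2$, it is homogeneous about $c$ by Corollary \ref{C:center} and Theorem \ref{T:center}(a). Let $d\ge3$. We use two classical facts about the corresponding surface in $\CC P^3$ (see, for example, \cite{Ko}). Its lines form an algebraic family of dimension at most one. Also, since the surface is neither a plane nor a quadric, the points lying on more than one of its lines are contained in an algebraic curve.

\emph{Step 1. A closed family of rulings.}

Let $O_0=\{x\in O:\dist(x,K)<r_0\}$. The set $\RR^3\setminus O$ is connected, because its boundary is. Thus $O_0$ is the intersection of two connected open sets that cover $\RR^3$, namely $O$ and the $r_0$-neighborhood of its complement. By the Mayer--Vietoris sequence, $O_0$ is connected.

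If $P(x)\ne0$ and $\xi\in\Xi(x)$, then $x-t\xi\in O_0$ for $t$ slightly larger than $1$. By Theorem \ref{T:real}, $P$ has the sign of $(-1)^dP(x)$ there. So $P$ takes both signs on $O_0$, and $Z(P)\cap O_0$ is two-dimensional. By Corollary \ref{C:pairs}(a), $Z(P)$ contains infinitely many lines that meet $K$.

Infinitely many of them belong to one irreducible algebraic curve of lines, which is therefore real. Among the real points of its normalization choose a circle $\Gamma$ such that some line $\ell_s$, $s\in\Gamma$, meets $K$.

The set of $s\in\Gamma$ for which $\ell_s$ meets $K$ is closed. It is also open. Indeed, a line meeting $K$ meets $O_0$, and so do the nearby lines $\ell_s$. For all but finitely many $s$, a generic point of $\ell_s\cap O_0$ lies on no other line of the surface, so $\ell_s$ meets $K$ by Corollary \ref{C:pairs}(a). The exceptional $s$ are covered by closedness. Hence every $\ell_s$, $s\in\Gamma$, meets $K$.

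If all these lines pass through $c$, then $P$ is homogeneous about $c$. Otherwise let $\ell_0$ be at maximal distance from $c$, and let $a\ne c$ be its point closest to $c$.

\emph{Step 2. The family is immersed at $a$.}

Take coordinates in which $a=0$ and $\ell_0$ is the $x_1$-axis. Then
$$
\ell_s=\{(t,\ b_2(s)+t\eta_2(s),\ b_3(s)+t\eta_3(s))\},
$$
where the $b_i$ and $\eta_i$ are analytic and vanish at $s=0$. If $b_2=b_3\equiv0$, then $P$ is homogeneous about $a$, contrary to part (a). So after a rotation $b_2$ has a zero of some order $k\ge1$, and $b_3=O(s^{k+1})$.

Fix a sequence $\epsilon\to0$ and generic complex numbers $t,u$. The equation $b_2(s)+\epsilon t\eta_2(s)=\epsilon u$ has $k$ distinct complex roots $s=O(\epsilon^{1/k})$. They give $k$ zeros of $P$ of the form $(\epsilon t,\epsilon u,o(\epsilon))$. These zeros are distinct, since a generic point of the surface lies on only one line. Rescaling by $\epsilon$ and passing to the limit, we see that $x_3^k$ divides $P_a$. By (\ref{E:sign}), $k=1$.

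\emph{Step 3.} Near $a$ the lines $\ell_s$ therefore sweep out a smooth surface $\Sigma\subset Z(P)$. By the choice of $\ell_0$ and $a$, the vector $a-c$ is normal to $\Sigma$ at $a$. Apply Corollary \ref{C:pairs}(b) at points of $\Sigma$ tending to $a$. We obtain points $y^\pm\in K$, both farthest from $a$, whose midpoint lies in the tangent plane of $\Sigma$ at $a$. Then
$$
\rho(c)^2\ge\tfrac12\big(|y^+-c|^2+|y^--c|^2\big)=\rho(a)^2+|a-c|^2>\rho(c)^2 ,
$$
a contradiction. $\Box$

\section{Additional remarks}

\begin{enumerate}
\item Conjecture \ref{C:conj} is not proved here for general supports, even in $\RR^3$. By Theorem \ref{T:center}, a counterexample needs an irreducible nodal polynomial whose multiplicity $m$ at $c$ satisfies $2\le m<d$, and every vector must lie in a hyperbolic plane of $P_c$. The inequality $\gamma\ge d-m$ from the proof of Theorem \ref{T:2D} holds in any dimension on the part of $\Xi(c)$ where $P_c\ne0$. What is missing is a substitute for the count of zeros on the circle.

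\item The hypothesis of Theorem \ref{T:center}(b) does occur for harmonic cones. With $w=x_1+ix_2$, consider the harmonic quartic
$$
8x_3^4-24x_3^2|w|^2+3|w|^4+A(x_3\Im w^3+\Re w^4).
$$
On the line $x_3=1$, $w=te^{i\phi}$ it equals $8-24t^2+At^3\sin3\phi+(3+A\cos4\phi)t^4$. If this is $8\prod(1-\lambda_jt)$ with real $\lambda_j$, then $\sum\lambda_j^2=6$, which bounds all the coefficients. Since $\sin3\phi$ and $\cos4\phi$ have no common zero, for large $A$ no plane through the $x_3$-axis is hyperbolic.

\item In \cite{AK} the conjecture is stated as an equivalence. Its converse half fails for $n\ge3$, as an immediate consequence of a theorem of Greilhuber \cite{G}. He shows that the harmonic functions vanishing on a generic harmonic quadratic cone form a two-dimensional space. After two suitable points are added to such a cone, no non-zero harmonic polynomial vanishes on it, so it becomes an injectivity set.

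\item For compactly supported $f$, the second part of Theorem \ref{T:real} sharpens the distance theorem of \cite{AK}. From a point outside $Z(P)$, the segment to \emph{every} nearest point of the support avoids $Z(P)$, except possibly at its end, and the whole line carries no non-real zeros of $P$.

\item Lemma \ref{L:laplace} is in the spirit of the microlocal Holmgren theorem and of Kashiwara's ``watermelon'' theorem (see \cite[Ch.~8--9]{H}), although its proof uses neither. Passing to an extremal ruling, and excluding degenerate points of a ruled surface by means of harmonic polynomials, are ideas from \cite{A} and from the work of Agranovsky and Quinto described there.
\end{enumerate}

\end{document}
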